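\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}_2}
\def\K{\mathbf{K}}
\def\nx{\Vert X\Vert^2}

\begin{document}

\title{Rational certificates of positivity and products of constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Powers in the negative: a quadratic module with rational
generators can be Archimedean over $\R$ and not over $\Q$, so that Putinar's
certificates of positivity exist, but never with rational coefficients. This already
happens for a rectangle defined by three inequalities. We then prove that rational
certificates always exist once products of two constraints are allowed. Finally, for
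arbitrary compact sets, we characterize the families of products that suffice in
Schm\"udgen's theorem. For $s$ constraints, more than a quarter of all $2^s$ products
may be needed, whatever the degree of the certificate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K\subset\R^n$ be a compact set defined by polynomial inequalities
$g_1\geq0,\ldots,g_s\geq0$, and let $f$ be a polynomial which is strictly positive on
$\K$. By Schm\"udgen \cite{schmudgen}, $f$ is a combination of the $2^s$ squarefree
products of the $g_i$, with weights that are sums of squares (s.o.s.). By Putinar
\cite{putinar}, the terms $1,g_1,\ldots,g_s$ suffice as soon as they suffice for one
polynomial $N-\nx$. This is the {\it Archimedean} condition, on which the semidefinite
relaxations of Lasserre \cite{lasserre} rest.

When the data are rational one wants a rational certificate, which can be checked in
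exact arithmetic; see e.g. Peyrl and Parrilo \cite{peyrl}, Magron and Safey El Din
\cite{magron}. Without constraints, Scheiderer \cite{scheiderer} has found rational
polynomials that are s.o.s. over $\R$ and not over $\Q$. On a compact set there is much
more room, because $f$ has a positive minimum and the degrees of the weights are free.
Indeed, Powers \cite{powers} proved that Schm\"udgen's theorem holds over $\Q$, and
that Putinar's does too after $N-\nx$ is added to the constraints. She asked
\cite[Remark 1]{powers} whether this addition is superfluous, that is, whether the
Archimedean condition over $\R$ implies the one over $\Q$. To our knowledge the
question has remained open.

In this note we show that the answer is no, and we describe what is true instead. The
counterexample has $n=2$ and $s=3$, and both values are the smallest possible. On the
positive side, under Putinar's hypothesis there is always a rational certificate that
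uses the $g_i$ and the products $g_ig_j$, and the order $s^2$ of the number of terms
cannot be improved. We also find the subfields of $\R$ over which the answer to Powers'
question is yes.

The same methods tell which products are needed when $\K$ is only assumed compact.
Jacobi and Prestel \cite{jp} proved that $2^{s-1}+1$ well chosen products always
suffice, and that $1,g_1,\ldots,g_s$ may not. We give a necessary and sufficient
combinatorial condition on a family of products, the same over $\R$ and over $\Q$. It
shows that their number is not optimal, but is within a factor two of the optimum. As
in \cite{jp}, the positive results rely on the local-global principle of Br\"ocker and
Prestel, and come with no degree bounds. The obstructions are elementary.

\section{Conditions for the existence of certificates}

Let $k$ be a subfield of $\R$, let $X=(X_1,\ldots,X_n)$ and $\nx:=\sum_iX_i^2$. Let
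$\Sigma_k$ be the set of finite sums $\sum_jc_jp_j^2$ with $p_j\in k[X]$ and
$0<c_j\in k$. We call $k$ {\it uniquely ordered} if its positive elements are s.o.s. in
$k$, as is the case for $\Q$ and $\R$. Then $\Sigma_k$ is just the set of s.o.s. of
$k[X]$.

For $g=(g_1,\ldots,g_s)\in k[X]^s$ and $e\in\F^s=\{0,1\}^s$, let
$g^e:=\prod_{i:\,e_i=1}g_i$. With $E\subset\F^s$, let
\[\K(g):=\{x\in\R^n:\ g_1(x)\geq0,\ldots,g_s(x)\geq0\},\qquad
M_k(g;E):=\sum_{e\in E}\Sigma_k\,g^e.\]
Let $E_j$ consist of the vectors with at most $j$ nonzero entries. Then
$M_k(g):=M_k(g;E_1)$ is the quadratic module generated by $g$. It is {\it Archimedean}
if it contains $N-\nx$ for some $N\in\N$. Throughout, positive means strictly positive.

Two known results are needed. The first is Jacobi's representation theorem, which is
Putinar's theorem when $k=\R$; see also \cite[\S5.4]{marshall}.

\begin{lemma}[\cite{jacobi}]
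\label{jacobi}
Let $k$ be uniquely ordered. If $M_k(g)$ is Archimedean, then it contains every
$f\in k[X]$ which is positive on $\K(g)$.
\end{lemma}

A {\it form} over a field $F$ of characteristic zero is a nonempty list
$\varphi=\langle a_1,\ldots,a_m\rangle$ of nonzero elements of $F$. It is {\it weakly
isotropic} if $\sum_{i,j}a_ic_{ij}^2=0$ for finitely many $c_{ij}\in F$, not all zero.
The form $\varphi\otimes\varphi$ has entries $a_ia_j$, and $\perp$ denotes
concatenation.

Let $v$ be a valuation of $F$, with value group $\Gamma$ and residue field $\bar F$. It
is called {\it real} if $\bar F$ has an ordering. Group the $a_i$ according to the
class of $v(a_i)$ in $\Gamma/2\Gamma$. In each group choose an entry $a$, and write
every entry of the group as $a_i=au_ic_i^2$ with $v(u_i)=0$. The residues $\bar u_i$
make up a {\it residue form} of $\varphi$. Whether it is weakly isotropic over $\bar F$
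does not depend on these choices.

\begin{remark}
\label{easy}
If $\varphi$ is weakly isotropic, then so is one of its residue forms. Indeed, in a
relation $\sum a_ic_{ij}^2=0$ the terms of least value belong to the same group. Divide
by one of them and take residues.
\end{remark}

The second result is the converse due to Br\"ocker and Prestel. For this formulation
see also \cite{bb} and \cite[\S18]{lam}.

\begin{lemma}[\cite{brocker,prestel}]
\label{bp}
A form $\varphi$ over $F$ is weakly isotropic provided that:

{\rm (a)} in every ordering of $F$, it has entries of both signs;

{\rm (b)} for every real valuation of $F$ for which $\varphi$ has at least two residue
forms, one of these is weakly isotropic.
\end{lemma}

Together they give a version over $k$ of the criterion of Jacobi and Prestel \cite{jp}.
For $h\in k[X]^m$ and a ring homomorphism $\rho:k[X]\to F$ to a field, let
$\varphi_\rho(h)$ be the form whose entries are $1$ and the nonzero $\rho(h_i)$.

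\begin{lemma}
\label{criterion}
Let $k$ be uniquely ordered, and let $h\in k[X]^m$ and $N\in\N$ be such that $\nx<N$ on
$\K(h)$. Assume that $\varphi_\rho(h)$ is weakly isotropic whenever $\rho(\nx-N)$ is a
nonzero s.o.s. in $F$. Then $M_k(h)$ is Archimedean.
\end{lemma}

The argument of \cite{jp} is adapted to this setting in \S\ref{proof-criterion}.

\subsection{Rational certificates}
We begin with the answer to Powers' question. Write $(x,y)$ for $(X_1,X_2)$.

\begin{theorem}
\label{example}
Let
\begin{equation}
\label{three}
g_1:=x,\qquad g_2:=x\,(2-x^2),\qquad g_3:=(1-y^2)\bigl(1+(2-x^2)\,y^2\bigr),
\end{equation}
so that $\K(g)=[0,\sqrt2]\times[-1,1]$. Then $M_\R(g)$ is Archimedean and $M_\Q(g)$ is
not. Moreover, $M_\Q(g)$ contains no polynomial of odd degree in $y$.
\end{theorem}

The proof is in \S\ref{proof-example}. Thus, when $y$ is minimized over this rectangle,
the lower bounds $\lambda$ certified by $y-\lambda\in M_\R(g)$ converge to the minimum,
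whereas no bound at all has a rational certificate, in any degree. The next result says
that products of two constraints always remove the obstruction.

\begin{theorem}
\label{pairs}
{\rm (a)} Let $g\in\Q[X]^s$ be such that $M_\R(g)$ is Archimedean. Then every
$f\in\Q[X]$ which is positive on $\K(g)$ can be written
\begin{equation}
\label{pairs-1}
f\,=\,\sigma_0+\sum_{i}\sigma_i\,g_i+\sum_{i<j}\sigma_{ij}\,g_ig_j,
\qquad\sigma_0,\ \sigma_i,\ \sigma_{ij}\in\Sigma_\Q.
\end{equation}

{\rm (b)} For $n=3$ and every $s\geq4$, there is such a $g$ for which $2-X_2$ is
positive on $\K(g)$, and belongs to $M_\Q(g;E)$ only if
$\vert E\setminus E_1\vert\geq\lfloor(s-2)^2/4\rfloor$.
\end{theorem}

The proof is in \S\ref{proof-pairs}. Observe that (\ref{pairs-1}) involves the given
constraints only, and requires no knowledge of a ball that contains $\K(g)$. Instead of
adding products, one may try to enlarge the field.

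\begin{theorem}
\label{fields}
For a subfield $k$ of $\R$, the following are equivalent:

{\rm (i)} for all $n,s$ and $g\in k[X]^s$, if $M_\R(g)$ is Archimedean then so is
$M_k(g)$;

{\rm (ii)} no irreducible polynomial of $k[x]$ has two real roots.
\end{theorem}

The proof is in \S\ref{proof-fields}. No number field satisfies (ii), since $x^2-p$ is
irreducible over it for some prime $p$.

\subsection{The products needed on a compact set}
We now drop the Archimedean assumption. Let $E\subset\F^s$, and let $V\subset\F^s$ be
an affine subspace of dimension $r\geq1$. A {\it cut} of $V$ is a partition into two
parallel affine hyperplanes, its {\it halves}. By induction on $r$, say that $E$ is
{\it thick} in $V$ if

$\bullet$ $r=1$ and $V\subset E$, or

$\bullet$ $r\geq2$ and every cut of $V$ has a half in which $E$ is thick.

In the language of parity decision trees, $E$ fails to be thick when an unknown point
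of $E\cap V$ can always be identified by $r-1$ adaptive parity queries. Thickness is
invariant under affine bijections and passes to supersets.

\begin{remark}
\label{thick}
(a) If $\vert E\cap V\vert>2^{r-1}$, then $E$ is thick in $V$: at each cut, keep a half
with the most points of $E$.

(b) If $E$ is thick in $V$, and $H\neq0$ is a linear subspace parallel to $V$, then $E$
is thick in some coset of $H$ contained in $V$: use only cuts parallel to $H$. Taking
for $H$ a line, one sees that $E\cap V$ lies in no affine hyperplane of $V$.
\end{remark}

For $I\subset\{1,\ldots,s\}$, let $\F^I$ be the space of vectors supported in $I$.

\begin{theorem}
\label{products}
Let $k=\Q$ or $k=\R$. For $E\subset\F^s$, the following are equivalent:

{\rm (i)} for every $n$ and every $g\in k[X]^s$ with $\K(g)$ compact, $M_k(g;E)$
contains every $f\in k[X]$ which is positive on $\K(g)$;

{\rm (ii)} $E$ is thick in $\F^I$ for every nonempty $I\subset\{1,\ldots,s\}$.

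Moreover, for $n=s^2$ there is one $g\in\Z[X]^s$, of degree at most $6s$, such that
$\K(g)$ is a neighborhood of the origin contained in the unit ball, and
$2-X_n\in M_\R(g;E)$ only if $E$ is thick in $\F^s$.
\end{theorem}

The proof is in \S\ref{proof-products}. Let $\nu_s$ be the least size of a set $E$
which satisfies (i). The bound of \cite{jp} reads $\nu_s\leq2^{s-1}+1$.

\begin{corollary}
\label{count}
For the tuple $g$ of Theorem \ref{products}, every certificate for $2-X_n$ uses more
than $2^{s-2}$ products. Furthermore,
\[\nu_s>2^{s-2}\quad(s\geq1),\qquad\qquad
\nu_s\leq\frac{507}{1024}\,2^{s}\quad(s\geq10).\]
\end{corollary}

The proof is in \S\ref{proof-count}; we do not know the exact value of $\nu_s$.
Finally, the example (\ref{three}) is as small as possible.

\begin{corollary}
Let $g\in\Q[X]^s$ with $\K(g)$ compact. If $s\leq2$ or $n=1$, then $M_\Q(g)$ is
Archimedean.
\end{corollary}

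\begin{proof}
If $s\leq2$, then $E_1$ satisfies Theorem \ref{products}(ii), by Remark \ref{thick}(a).

Let $n=1$. We claim that $M_\Q(g)$ contains some $p$ of even degree with negative
leading coefficient. If no $g_i$ is of this kind, then by compactness two of them have
odd degrees and leading coefficients of opposite signs. After multiplication by
positive rationals and even powers of $x$, they read $p_1=x^d+\cdots$ and
$p_2=-x^d+\cdots$. Then $p:=(x-a)^2p_1+x^2p_2$ will do, for large $a\in\N$. For large
$N$, the polynomial $N-x^2-x^4p$ is positive on $\R$, hence s.o.s. in $\Q[x]$ by Landau
\cite{landau}. So $N-x^2\in M_\Q(g)$.
\end{proof}

\section{Proofs}

We use freely Tarski's transfer principle, and the standard facts on henselizations and
real valuations found in \cite{engler}. In particular, by the Baer--Krull theorem, an
ordering of $\bar F$ lifts to an ordering of $F$ for which the valuation ring is
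convex. Multiplying its signs by any character of $\Gamma/2\Gamma$ gives another lift.

Theorems \ref{example} and \ref{fields} depend on the following lemma. It combines the
classical construction of a semiordering from two orderings of a residue field
\cite{lectures} with a comparison of leading terms, as in the example of \cite{jp}.

Let $P\in k[x]$ be irreducible, with two real roots $\alpha\neq\beta$. Write each
nonzero polynomial of $k[x]$ as $P^ju$, where $P$ does not divide $u$. Let $S$ be the
set of those for which
\begin{equation}
\label{setS}
\mbox{$j$ is even and $u(\alpha)>0$,}\qquad\mbox{or}\qquad
\mbox{$j$ is odd and $u(\beta)<0$.}
\end{equation}

\begin{lemma}
\label{leading}
Let $g_1,\ldots,g_s\in k[x,y]$ have, as polynomials in $y$, even degree and leading
coefficient in $S$. Then so does every nonzero element of $M_k(g)$. In particular,
$M_k(g)$ is not Archimedean.
\end{lemma}

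\begin{proof}
Let $P^ju$ and $P^{j'}u'$ be in $S$, with $j\leq j'$. Their sum is
$P^j(u+P^{j'-j}u')$. If $j<j'$, the last factor agrees with $u$ at $\alpha$ and
$\beta$. If $j=j'$, then $u$ and $u'$ have the same sign at the relevant root. In both
cases the sum lies in $S$, and in particular it is not zero.

Since $P$ is irreducible, a polynomial of $k[x]$ not divisible by $P$ vanishes neither
at $\alpha$ nor at $\beta$. Hence $cp^2S\subset S$ for $0<c\in k$ and $0\neq p\in k[x]$.

Therefore the polynomials of even degree in $y$ with leading coefficient in $S$ form a
set which is closed under addition, and under multiplication by $cp^2$ for $0<c\in k$
and $0\neq p\in k[x,y]$. This set contains $1,g_1,\ldots,g_s$. It does not contain
$N-x^2-y^2$, because $-1\notin S$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}
\label{proof-example}
Let $P:=2-x^2$. Expanding both sides gives
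\begin{eqnarray}
\label{id1}
\sqrt2\,P&=&g_2+(x-\sqrt2)^2\,g_1+\sqrt2\,(x-\sqrt2)^2,\\
\label{id2}
1-y^2+P&=&g_3+(y^4-y^2+1)\,P.
\end{eqnarray}
As $y^4-y^2+1$ is s.o.s., we get $3-x^2-y^2\in M_\R(g)$.

Now take $k=\Q$, $\alpha=\sqrt2$ and $\beta=-\sqrt2$. The degrees of $g_1,g_2,g_3$ in
$y$ are $0,0,4$. Their leading coefficients are $x$, $xP$ and $-P$, and all three
satisfy (\ref{setS}). So Lemma \ref{leading} applies. \qed

\subsection{Proof of Lemma \ref{criterion}}
\label{proof-criterion}
Let $M:=M_k(h)$ and $f:=N-\nx$. Since $k$ is uniquely ordered, the transfer principle
shows that the system $h_1\geq0,\ldots,h_m\geq0$, $f\leq0$ has no solution in any
ordered field containing $k$.

$\bullet$ We first prove that $-1\in M-\Sigma_kf$. Suppose not. Enlarge $M-\Sigma_kf$
to a quadratic module $M'$ which is maximal among those not containing $-1$. Then
$\mathfrak p:=M'\cap-M'$ is a prime ideal \cite[\S5.3]{marshall}.

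For any prime ideal $\mathfrak q$, let $\psi_{\mathfrak q}$ be the form over the
fraction field of $k[X]/\mathfrak q$ whose entries are the nonzero classes of
$1,h_1,\ldots,h_m,-f$. The form $\psi_{\mathfrak p}$ is not weakly isotropic, because a
sum of elements of $M'$ lies in $\mathfrak p$ only if each term does. Choose
$\mathfrak q$ maximal such that $\psi:=\psi_{\mathfrak q}$ is not weakly isotropic, and
let $F$ be the fraction field of $k[X]/\mathfrak q$.

By the first paragraph, $\psi$ has entries of both signs in every ordering of $F$. So
Lemma \ref{bp} provides a nontrivial real valuation $v$ of $F$ for which no residue
form of $\psi$ is weakly isotropic. The valuation ring is convex for some ordering, and
hence contains $k$.

Suppose that $v(X_j)\geq0$ for all $j$. The polynomials of positive value then form a
prime ideal $\mathfrak q'$, strictly larger than $\mathfrak q$ since $v$ is nontrivial.
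The fraction field of $k[X]/\mathfrak q'$ embeds in $\bar F$, and $\psi_{\mathfrak q'}$
becomes part of a residue form of $\psi$. This contradicts the maximality of
$\mathfrak q$.

So $v(X_j)<0$ for some $j$. Let $F^h$ be the henselization of $F$. It has the same
value group and residue field, so that $\psi$ is not weakly isotropic over $F^h$, by
Remark \ref{easy}. The field $F^h$ has orderings, and its valuation ring is convex for
each of them. Hence $\nx-N$ is positive in all of them, and so it is a nonzero s.o.s.
in $F^h$. By assumption, a part of $\psi$ is then weakly isotropic over $F^h$, a
contradiction.

$\bullet$ We conclude with the argument of Berr and W\"ormann \cite{berr}. We have
$pf=1+q$ with $p\in\Sigma_k$ and $q\in M$. As $(1+q)f=pf^2$, the product of $1+q$ with
any element of $\Sigma_k+\Sigma_kf$ lies in $M$. By Lemma \ref{jacobi},
$r-q\in\Sigma_k+\Sigma_kf$ for some even $r\in\N$. Therefore $M$ contains
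\[(1+q)(r-q)+(r/2-q)^2=r+r^2/4-q\qquad\mbox{and}\qquad(1+q)f+q\nx=f+Nq.\]
Thus it contains $f+N(r+r^2/4)$, and is Archimedean. \qed

\subsection{Proof of Theorem \ref{pairs}}
\label{proof-pairs}
The main step is a descent property of tensor squares. It is stated for several forms
at once for the sake of the induction.

\begin{lemma}
\label{descent}
Let $P\in\Q[x]$ be irreducible with a real root, and let $\varphi_1,\ldots,\varphi_m$
be forms over $F$. Assume that over each extension field of $F$ in which $P$ has a
root, at least one $\varphi_j$ is weakly isotropic. Then
\[\psi:=(\varphi_1\otimes\varphi_1)\perp\cdots\perp(\varphi_m\otimes\varphi_m)\]
is weakly isotropic over $F$.
\end{lemma}

\begin{proof}
We use induction on $\sum_j(\dim\varphi_j-1)$, for all fields at once, and check the
two conditions of Lemma \ref{bp}.

(a) The real closure of $F$ at an ordering contains a root of $P$. So some $\varphi_j$
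has entries of both signs, and then so does $\varphi_j\otimes\varphi_j$.

(b) Let $v$ be a real valuation for which $\psi$ has at least two residue forms. Then
some $\varphi_j$ has at least two, for otherwise all entries of $\psi$ would have
values in $2\Gamma$. (In particular there is no such $v$ in the initial case, where all
$\varphi_j$ have dimension one.) Let $\bar\varphi_1,\ldots,\bar\varphi_{m'}$ be all the
residue forms of all the $\varphi_j$. The total dimension is unchanged and $m'>m$, so
the induction parameter has decreased.

We claim that these forms satisfy the assumption of the lemma over $\bar F$. Let
$\theta$ be a root of $P$ in an extension of $\bar F$. The henselization of $F$ has an
unramified extension $F'$ with residue field $\bar F(\theta)$ and value group $\Gamma$.
Since $\bar F$ has characteristic zero, $\theta$ is a simple root, and Hensel's lemma
lifts it to $F'$. Hence some $\varphi_j$ is weakly isotropic over $F'$. Its entries are
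grouped in the same way over $F'$ as over $F$, since the value group is the same. By
Remark \ref{easy}, some $\bar\varphi_l$ is weakly isotropic over $\bar F(\theta)$,
which proves the claim.

By induction, $\perp_l(\bar\varphi_l\otimes\bar\varphi_l)$ is weakly isotropic over
$\bar F$. But this is the residue form of $\psi$ for the class $2\Gamma$. Indeed, the
product of two entries of $\varphi_j$ has its value in $2\Gamma$ exactly when they lie
in the same group, and then $(auc^2)(au'c'^2)=uu'(acc')^2$.
\end{proof}

$\bullet$ Part (a). Take $N$ so large that $\nx<N$ on $\K(g)$ and, with $g_0:=1$,
\begin{equation}
\label{cert}
(\nx-N)+\sum_{i=0}^s\sum_jp_{ij}^2\,g_i\,=\,0
\end{equation}
for some $p_{ij}\in\R[X]$. This is a finite system of polynomial equations over $\Q$ in
the coefficients of the $p_{ij}$. By the transfer principle we may assume that they all
lie in $\Q(\theta)$, for a real algebraic number $\theta$ with minimal polynomial $P$.

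Let $\rho:\Q[X]\to F$ be such that $\rho(\nx-N)$ is a nonzero s.o.s., and let
$\varphi:=\varphi_\rho(g)$. If $F'\supset F$ contains a root of $P$, then $\rho$ extends
to $\Q(\theta)[X]\to F'$, and (\ref{cert}) shows that $\varphi$ is weakly isotropic
over $F'$. By Lemma \ref{descent}, $\varphi\otimes\varphi$ is weakly isotropic over
$F$.

Let $h$ be the list of all $g^e$ with $e\in E_2$, so that $\K(h)=\K(g)$. Up to a
square, every entry of $\varphi\otimes\varphi$ is an entry of $\varphi_\rho(h)$. So the
latter form is weakly isotropic too. Lemmas \ref{criterion} and \ref{jacobi} now give
(\ref{pairs-1}).

$\bullet$ Part (b). Write $X=(x,y,z)$, let $m:=s-1$, and let $I_1,\ldots,I_T$ be the
subsets of $\{1,\ldots,m\}$ with three elements. By Lagrange interpolation in $z$,
choose $g_1,\ldots,g_m\in\Q[X]$ with the following property. For $t=1,\ldots,T$, the
$g_i(x,y,t)$ with $i\in I_t$ are the three polynomials (\ref{three}), and the other
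$g_i(x,y,t)$ are zero. Let $g_s:=-\prod_{t=1}^T(z-t)^2$. Then
$\K(g)=[0,\sqrt2]\times[-1,1]\times\{1,\ldots,T\}$.

We apply Lemma \ref{criterion} with $k=\R$ and $N=T^2+4$. If $\rho(g_s)\neq0$, then
$\varphi_\rho(g)$ contains $1$ and the negative of a square. Otherwise $\rho(z)=t$ for
some $t$, and $\rho(x^2+y^2-3)$ is the sum of $\rho(\nx-N)$ and a positive constant. In
that case (\ref{id1})--(\ref{id2}) give a nontrivial relation. So $\varphi_\rho(g)$ is
weakly isotropic in both cases, and $M_\R(g)$ is Archimedean.

Now let $2-y\in M_\Q(g;E)$. On setting $z=t$, only the products with $e\in\F^{I_t}$
remain. By Theorem \ref{example}, one of these $e$ lies in $E\setminus E_1$. Select a
pair of indices in the support of each $e\in E\setminus E_1$. Then every $I_t$ contains
a selected pair, so the pairs in $\{1,\ldots,m\}$ that are not selected form a graph
with no triangle. By Mantel's theorem,
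\[\vert E\setminus E_1\vert\,\geq\,\binom m2-\Bigl\lfloor\frac{m^2}4\Bigr\rfloor
\,=\,\Bigl\lfloor\frac{(s-2)^2}4\Bigr\rfloor,\]
as required. \qed

\subsection{Proof of Theorem \ref{fields}}
\label{proof-fields}
$\bullet$ (ii) $\Rightarrow$ (i). Applying (ii) to $x^2-c$ shows that every positive
$c\in k$ is a square, so $k$ is uniquely ordered. As before, take $N$ with $\nx<N$ on
$\K(g)$, and an identity (\ref{cert}) with coefficients in a finite extension
$k(\theta)\subset\R$. The minimal polynomial $P$ of $\theta$ has exactly one real root,
so its degree is odd.

Let $\rho:k[X]\to F$ be such that $\rho(\nx-N)$ is a nonzero s.o.s. Over $F$, the
polynomial $P$ has an irreducible factor of odd degree, and hence a root in an
extension $F'$ of odd degree. By (\ref{cert}), a concatenation of finitely many copies
of $\varphi_\rho(g)$ is an isotropic quadratic form over $F'$. By Springer's theorem
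\cite{springer}, a quadratic form which is isotropic over an extension of odd degree is
isotropic over $F$. So Lemma \ref{criterion} applies.

$\bullet$ (i) $\Rightarrow$ (ii). Suppose that an irreducible $P\in k[x]$ has
consecutive real roots $\beta<\alpha$. We may assume that $P>0$ on $(\beta,\alpha)$.
Choose rationals $c,b$ with $\beta<c<\alpha<b$, such that $P$ has no root in
$(\alpha,b]$. Let
\[g_1:=(x-c)(b-x),\qquad g_2:=(x-c)\,P,\qquad g_3:=(1-y^2)(1+Py^2).\]
By Lemma \ref{leading}, $M_k(g)$ is not Archimedean.

On the other hand, the quadratic module generated by $g_1$ in $\R[x]$ is Archimedean,
because $N-x^2-2g_1$ is s.o.s. for large $N$. By Lemma \ref{jacobi}, it contains every
polynomial which is positive on $[c,b]$. In particular it contains $U:=P/(\alpha-x)$,
and $N-x^2-P$ for large $N$. The identity
\[(\alpha-c)\,P\,=\,g_2+(\alpha-x)^2\,U\]
gives $P\in M_\R(g)$. Since (\ref{id2}) holds for any $P$, we get $1-y^2+P\in M_\R(g)$.
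Adding $N-x^2-P$ shows that $M_\R(g)$ is Archimedean, so (i) fails. \qed

\subsection{Proof of Theorem \ref{products}}
\label{proof-products}
We need one lemma for each implication.

\begin{lemma}
\label{isotropic}
Let $V\neq0$ be a finite vector space over $\F$, and let $\chi:V\to F^*/F^{*2}$ be a
homomorphism such that no ordering of $F$ makes all $\chi(e)$, $e\in V$, positive. If
$E\subset V$ is thick in $V$, then $\varphi:=\langle\chi(e)\rangle_{e\in E}$ is weakly
isotropic.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and check the conditions of Lemma \ref{bp}.

(a) In an ordering of $F$, the sign of $\chi$ is a nontrivial character of $V$. By
Remark \ref{thick}(b), it takes both values on $E$.

(b) Let $v$ be a real valuation for which $\varphi$ has at least two residue forms.
Then the kernel $H$ of $v\circ\chi:V\to\Gamma/2\Gamma$ is a proper subspace. For
$e\in H$, the class $\chi(e)$ is represented by a unit, and taking residues defines a
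homomorphism $\bar\chi:H\to\bar F^*/\bar F^{*2}$.

Suppose that an ordering of $\bar F$ makes all values of $\bar\chi$ positive. For any
lift of it to $F$, the sign of $\chi$ is a character of $V/H$. As $V/H$ embeds in
$\Gamma/2\Gamma$, this character extends to $\Gamma/2\Gamma$. By the Baer--Krull
theorem, another lift makes all values of $\chi$ positive, which is excluded.

So there is no such ordering. In particular $H\neq0$, since $\bar F$ has an ordering.
(Thus no such $v$ exists when $\dim V=1$.) By Remark \ref{thick}(b), $E$ is thick in
some coset $e_0+H$, and we may take $e_0\in E$. The corresponding residue form has
entries $\bar\chi(e-e_0)$, for $e\in E\cap(e_0+H)$. It is weakly isotropic by
induction.
\end{proof}

Next we define tuples $w^{(r)}$ of $r$ integer polynomials. Let $w^{(1)}:=(-1)$. Given
$w=w^{(r-1)}$, take new variables $t,b_1,\ldots,b_{r-1},c_1,\ldots,c_{r-1}$, and define
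$W=w^{(r)}$ by
\begin{equation}
\label{recursion}
W_i:=(1+b_i^2\,t)\,w_i\quad(i<r),\qquad\quad
W_r:=t\,\Bigl(1+\sum_{i<r}c_i^2\,W_i\Bigr).
\end{equation}
Thus $w^{(r)}$ involves $r^2-1$ variables and has degree at most $6(r-1)$.

\begin{lemma}
\label{universal}
{\rm (a)} At every real point, some entry of $w^{(r)}$ is negative.

{\rm (b)} Assume that $E\subset\F^r$ is not thick in $\F^r$. Then no nonempty sum of
terms $p^2\,(w^{(r)})^{e}$ vanishes identically, where $e\in E$ and the $p$ are nonzero
real polynomials, possibly in further variables.
\end{lemma}

\begin{proof}
Both statements are clear for $r=1$, where $E$ has at most one element. Let $r\geq2$,
and use the notation (\ref{recursion}).

(a) If $t\geq0$, then $W_i$ has the sign of $w_i$ for $i<r$, and induction applies. If
$t<0$ and $W_i\geq0$ for all $i<r$, then $W_r<0$.

(b) There is a nonzero $q\in\F^r$ such that $E$ is thick in neither of the halves
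$V_a:=\{e:q\cdot e=a\}$, $a\in\{0,1\}$. If $q_r=0$, fix an index $l<r$ with $q_l=1$.
Assign integer weights to the variables as follows:

$\bullet$ $t$ has weight $1$;

$\bullet$ $b_i$ has weight $0$ if $q_i=1$, and $-1$ if $q_i=0$;

$\bullet$ each $c_i$ has weight $-1$, except that $c_l$ has weight $0$ when $q_r=0$;

$\bullet$ all other variables have weight $0$.

\noindent
Let $[p]$ denote the part of highest weight of a nonzero polynomial $p$, so that
$[pp']=[p][p']$. For $i<r$ we have $[W_i]=(b_i^2t)^{q_i}w_i$, of weight $q_i$. Hence
$c_i^2W_i$ has negative weight whenever $c_i$ does, and
\[[W_r]=t\quad\mbox{if }q_r=1,\qquad\quad
[W_r]=(t\,b_l\,c_l)^2\,w_l\quad\mbox{if }q_r=0.\]
It follows that for $e\in V_a$ the weight of $[W^e]$ has the parity of $a$, and
\begin{equation}
\label{top}
[W^e]\,=\,t^a\,m_e^2\,w^{\pi(e)}
\end{equation}
for a nonzero polynomial $m_e$. Here $\pi:\F^r\to\F^{r-1}$ deletes the last coordinate,
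after adding it to the $l$-th one if $q_r=0$. In both cases the only nonzero vector $e$
in the kernel of $\pi$ has $q\cdot e=1$. So $\pi$ is an affine bijection from $V_a$
onto $\F^{r-1}$, and $\pi(E\cap V_a)$ is not thick in $\F^{r-1}$.

In a nonempty sum of terms $p^2W^e$, those which reach the highest weight all have $e$
in the same half $V_a$, by parity. By (\ref{top}), their highest parts add up to $t^a$
times a nonempty sum of terms $([p]\,m_e)^2w^{\pi(e)}$. This is nonzero by induction,
and hence so is the original sum.
\end{proof}

$\bullet$ The last assertion. Let $w:=w^{(s)}$, written in the variables
$X_1,\ldots,X_{n-1}$ with $n=s^2$, and let
\[g_i\,:=\,1-\nx+X_n^4\,w_i,\qquad i=1,\ldots,s.\]
Then $g_i(0)=1$, and $\K(g)$ lies in the unit ball by Lemma \ref{universal}(a). As a
polynomial in $X_n$, a nonzero term $p^2g^e$ has even degree, and its leading
coefficient is $w^e$ times a nonzero square. If $E$ is not thick in $\F^s$, then by
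Lemma \ref{universal}(b) such leading coefficients cannot cancel. So every nonzero
element of $M_\R(g;E)$ has even degree in $X_n$, and $2-X_n$ is not one of them.

$\bullet$ (i) $\Rightarrow$ (ii). Given $I$, let $(g_i)_{i\in I}$ be the tuple just
constructed for $\vert I\vert$ constraints, and let $g_i:=0$ for $i\notin I$. Then
apply (i) to $2-X_n$.

$\bullet$ (ii) $\Rightarrow$ (i). The singletons $I$ give $E_1\subset E$. So the list
$h$ of all $g^e$, $e\in E$, satisfies $\K(h)=\K(g)$ and $M_k(h)=M_k(g;E)$. Let $\nx<N$
on $\K(g)$, and let $\rho:k[X]\to F$ be such that $\rho(\nx-N)$ is a nonzero s.o.s. By
the transfer principle, no ordering of $F$ makes all $\rho(g_i)$ nonnegative.

Let $I:=\{i:\rho(g_i)\neq0\}$. If $I$ is empty, then $F$ has no ordering, and
$\langle1\rangle$ is weakly isotropic. Otherwise Lemma \ref{isotropic} applies to
$V=\F^I$, $\chi(e)=\rho(g^e)$ and the set $E\cap V$. In both cases $\varphi_\rho(h)$ is
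weakly isotropic, and (i) follows from Lemmas \ref{criterion} and \ref{jacobi}. \qed

\subsection{Proof of Corollary \ref{count}}
\label{proof-count}
For $E\subset\F^r$, let $\widehat E(q):=\sum_{e\in E}(-1)^{q\cdot e}$. For $q\neq0$,
the two halves of the cut defined by $q$ contain $(\vert E\vert\pm\widehat E(q))/2$
points of $E$. By Parseval's identity,
\begin{equation}
\label{parseval}
\sum_{q\neq0}\widehat E(q)^2\,=\,\vert E\vert\,(2^r-\vert E\vert)\,\leq\,2^{2r-2}.
\end{equation}

$\bullet$ The lower bounds. By Theorem \ref{products}, it suffices to prove that a set
which is thick in $\F^r$ has more than $2^{r-2}$ points. For $r\leq3$, Remark
\ref{thick}(b) gives at least $r+1$ points, which is enough.

Next, if $2\leq r\leq4$, every set $E$ of $2^{r-1}$ points is bisected by some cut.
This is clear for $r=2$. For $r=3,4$, at least $2^{r-1}-1$ nonzero vectors $q$ are
orthogonal to $\sum_{e\in E}e$, and for these $\widehat E(q)$ is divisible by $4$.
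Since $16\,(2^{r-1}-1)>2^{2r-2}$, one of these values is zero, by (\ref{parseval}).
Hence no set of at most $8$ points is thick in $\F^4$.

Now let $a_r:=2^{r-2}+(1+\sqrt2)\,2^{r/2-1}$. We claim that for $r\geq4$, no set $E$
with $\vert E\vert\leq a_r$ is thick in $\F^r$. This holds for $r=4$, as $a_4<9$. Let
$r>4$. By (\ref{parseval}), some $q\neq0$ satisfies
$\widehat E(q)^2\leq2^{2r-2}/(2^r-1)<2^{r-2}+1$. As $\widehat E(q)$ is an integer,
$\vert\widehat E(q)\vert\leq2^{r/2-1}$. Each half of this cut then contains at most
$a_r/2+2^{r/2-2}=a_{r-1}$ points of $E$, and the claim follows by induction.

$\bullet$ The upper bound for $s=10$. We use a bent function \cite{rothaus}. On
$\F^{10}$, let
\[Q(e):=e_1+e_{10}+\sum_{i=1}^9e_ie_{i+1},\qquad\quad
B(I):=\sum_{e\in\F^I}(-1)^{Q(e)}.\]
The sum $B(I)$ factors over the maximal runs of consecutive indices in $I$. A run of
length $j$ contributes $u^TA^{j-1}u'$, where
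$A=\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$. Here $u=(1,-1)^T$ if the
run starts at $1$, $u'=(1,-1)^T$ if it ends at $10$, and these vectors are $(1,1)^T$
otherwise. Since $A^2$ is twice the identity, the full run contributes $-32$. Every
other run contributes a nonnegative number, which is positive unless the run contains
$1$ or $10$.

So $E':=\{Q=0\}$ has $496$ points. Its complement has more than $512$ points, and
therefore contains an affine basis $J$ of $\F^{10}$ which includes the first and the
last unit vector. Let $E:=E'\cup J$, so that $\vert E\vert=507$. By the preceding
paragraph, $E$ contains more than half of $\F^I$ for every nonempty proper $I$, and so
is thick there.

The bilinear form of $Q$ is nondegenerate, its matrix being the adjacency matrix of a
path with ten vertices. So adding a linear form to $Q$ amounts to translating the
variable and adding a constant. Hence $\sum_e(-1)^{Q(e)+q\cdot e}=\pm32$, and
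$\widehat{E'}(q)=\pm16$ for all $q\neq0$. Every cut therefore has a half with $256$
points of $E'$, and this half also meets $J$. By Remark \ref{thick}(a), $E$ is thick in
that half. So $E$ is thick in $\F^{10}$, and $\nu_{10}\leq507$.

$\bullet$ The upper bound for $s>10$. We show that $E\times\F^{s-10}$ satisfies
condition (ii) of Theorem \ref{products}. It contains $\F^I$ if $I$ misses
$\{1,\ldots,10\}$. For the other $I$ it suffices to prove the following: if a set $D$
is thick in $V$, and $\pi:V'\to V$ is affine and onto, then $\pi^{-1}(D)$ is thick in
$V'$.

If $\dim V=1$, then $\pi^{-1}(D)=V'$. Otherwise use induction on $\dim V'$. A cut of
$V'$ is either the inverse image of a cut of $V$, or both its halves are mapped onto
$V$. In each case one half is mapped onto a space in which $D$ is thick, and the
induction hypothesis applies to that half. \qed

\begin{thebibliography}{99}

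\bibitem{bb}
E. Becker and L. Br\"ocker, On the description of the reduced Witt ring,
J. Algebra {\bf 52} (1978), 328--346.

\bibitem{berr}
R. Berr and T. W\"ormann, Positive polynomials on compact sets,
Manuscripta Math. {\bf 104} (2001), 135--143.

\bibitem{brocker}
L. Br\"ocker, Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern,
Math. Ann. {\bf 210} (1974), 233--256.

\bibitem{engler}
A. J. Engler and A. Prestel, {\it Valued Fields}, Springer, Berlin, 2005.

\bibitem{jacobi}
T. Jacobi, A representation theorem for certain partially ordered commutative rings,
Math. Z. {\bf 237} (2001), 259--273.

\bibitem{jp}
T. Jacobi and A. Prestel, Distinguished representations of strictly positive
polynomials, J. Reine Angew. Math. {\bf 532} (2001), 223--235.

\bibitem{lam}
T. Y. Lam, {\it Orderings, Valuations and Quadratic Forms}, CBMS Regional Conference
Series in Mathematics {\bf 52}, Amer. Math. Soc., Providence, 1983.

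\bibitem{landau}
E. Landau, \"Uber die Darstellung definiter Funktionen durch Quadrate,
Math. Ann. {\bf 62} (1906), 272--285.

\bibitem{lasserre}
J. B. Lasserre, Global optimization with polynomials and the problem of moments,
SIAM J. Optim. {\bf 11} (2001), 796--817.

\bibitem{magron}
V. Magron and M. Safey El Din, On exact Reznick, Hilbert--Artin and Putinar's
representations, J. Symbolic Comput. {\bf 107} (2021), 221--250.

\bibitem{marshall}
M. Marshall, {\it Positive Polynomials and Sums of Squares}, Mathematical Surveys and
Monographs {\bf 146}, Amer. Math. Soc., Providence, 2008.

\bibitem{peyrl}
H. Peyrl and P. A. Parrilo, Computing sum of squares decompositions with rational
coefficients, Theoret. Comput. Sci. {\bf 409} (2008), 269--281.

\bibitem{powers}
V. Powers, Rational certificates of positivity on compact semialgebraic sets,
Pacific J. Math. {\bf 251} (2011), 385--391; arXiv:0911.1331.

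\bibitem{prestel}
A. Prestel, A local-global principle for quadratic forms,
Math. Z. {\bf 142} (1975), 91--96.

\bibitem{lectures}
A. Prestel, {\it Lectures on Formally Real Fields}, Lecture Notes in Mathematics
{\bf 1093}, Springer, Berlin, 1984.

\bibitem{putinar}
M. Putinar, Positive polynomials on compact semi-algebraic sets,
Indiana Univ. Math. J. {\bf 42} (1993), 969--984.

\bibitem{rothaus}
O. S. Rothaus, On ``bent'' functions, J. Combin. Theory Ser. A {\bf 20} (1976),
300--305.

\bibitem{scheiderer}
C. Scheiderer, Sums of squares of polynomials with rational coefficients,
J. Eur. Math. Soc. {\bf 18} (2016), 1495--1513.

\bibitem{schmudgen}
K. Schm\"udgen, The $K$-moment problem for compact semi-algebraic sets,
Math. Ann. {\bf 289} (1991), 203--206.

\bibitem{springer}
T. A. Springer, Sur les formes quadratiques d'indice z\'ero,
C. R. Acad. Sci. Paris {\bf 234} (1952), 1517--1519.

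\end{thebibliography}

\end{document}
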